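\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\id}[1]{\bar{\boldsymbol{#1}}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tw}{\tilde{\boldsymbol{w}}}
\newcommand{\ato}{\overset{\mathrm{a.s.}}{\to}}

\begin{document}
\title{A Short Proof of State Evolution for Expectation Propagation
with Unitarily Invariant Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Takeuchi's theorem on the state
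evolution (SE) of expectation propagation (EP) with unitarily invariant
measurements. We first sample the trajectory that SE predicts. Two
Gram--Schmidt orthonormalizations turn it into an exactly Haar-distributed
matrix for which it nearly solves the EP recursion. The only limit theorems
needed are laws of large numbers for independent variables. The proof uses
neither Lipschitz continuity of the posterior mean nor non-singularity of
the SE covariances.
\end{abstract}

\section{Introduction} \label{sec1}
Let a signal $\bs{x}\in\mathbb{C}^{N}$ be observed through $M\leq N$ linear
measurements in Gaussian noise,
\begin{equation} \label{system}
\bs{y}=\bs{A}\bs{x}+\bs{w},\quad
\bs{w}\sim\CN(\bs{0},\sigma^{2}\bs{I}_{M}),
\end{equation}
where $\sigma^{2}>0$ and $\bs{x}$, $\bs{A}$, $\bs{w}$ are independent. The
receiver knows $\bs{y}$, $\bs{A}$, and all distributions. We study the large
system limit $N\to\infty$ with $\delta=M/N\in(0,1]$ fixed, under the
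hypotheses of Takeuchi~\cite{Takeuchi17}.\footnote{The fourth moment of
$\rho$, assumed finite in \cite{Takeuchi17}, plays no role here.
Non-Gaussianity is used only for Theorem~\ref{theorem3}. If $\rho$ is the
point mass at zero, the algorithm is undefined.}

\begin{assumption} \label{assumption_x}
The elements of $\bs{x}$ are independent and identically distributed
(i.i.d.) copies of a non-Gaussian variable $\rv{x}$ with $\E[\rv{x}]=0$,
$\E[|\rv{x}|^{2}]=1$, and $\E[|\rv{x}|^{4}]<\infty$.
\end{assumption}
\begin{assumption} \label{assumption_A}
The law of $\bs{A}^{\HH}\bs{A}$ is invariant under unitary conjugation.
With probability one, the empirical spectral distribution of
$\bs{A}\bs{A}^{\HH}$ has a deterministic weak limit $\rho$, which is not
the point mass at zero.
\end{assumption}

Ma and Ping~\cite{Ma17} conjectured that a scalar recursion, state
evolution (SE), describes the mean-square error (MSE) of expectation
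propagation (EP) for this model. The conjecture was settled in
\cite{Takeuchi17} and, for real systems, in \cite{Rangan19}. Both papers
extend the conditioning technique of \cite{Bolthausen14,Bayati11} to Haar
matrices, as does \cite{Fan22}. They compute the law of each error vector
given all earlier ones and carry a list of limit theorems through an
induction. The detailed version~\cite{Takeuchi20} of \cite{Takeuchi17}
allows more general noise and fewer signal moments. However, it adds the
hypotheses that $\rho$ has compact support and that the posterior variance
is bounded, so that the posterior mean is Lipschitz.\footnote{This does not
follow from Assumption~\ref{assumption_x}. For a real prior whose support has
arbitrarily long gaps, the posterior mean passes through the midpoint of each
gap. The posterior variance is then at least a quarter of the squared length
of the gap, and it is proportional to the slope of the posterior mean.}

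A diagrammatic proof of SE for orthogonally invariant matrices was given in
\cite{Gorini26}. The most direct proofs that we know are those of \c{C}akmak
{\em et al.}~\cite{Cakmak24,Cakmak26}. They remove the Haar matrix from the
dynamics with Lu's Householder Dice~\cite{Lu21}, and then prove concentration
for the resulting dynamics. This yields finite-sample bounds, which we do not
pursue. The vectors that are orthogonalized there are the actual iterates,
whose elements are dependent, so their inner products have to be controlled
along with the iteration.

The purpose of this paper is to take all probability out of that induction.
We sample an {\em ideal} trajectory, which has independent rows given the
spectrum, and build the Haar matrix from it. A single comparison of two Gram
matrices shows that the ideal trajectory nearly solves the recursion for this
matrix. What remains of the induction is the deterministic chain
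(\ref{chain}). No conditional law of the iterates, limit theorem for Haar
matrices, or proof of non-degeneracy is needed.

Two ideas are borrowed. Reeves~\cite{Reeves25} orthogonalized a comparison
process in place of the iterates, and concluded by stability, for Gaussian
matrices and Lipschitz maps. Our argument is a Haar counterpart of that
coupling, with the matrix built from the process instead of the process from
the matrix. Lemma~\ref{lemma_frames}, which makes this possible, is a form of
the deferred-decision principle of \cite{Lu21}. Its one-sided case is
classical~\cite{Stewart80,Diaconis87}.

\paragraph*{Notation}
Sans-serif letters and $\Lambda$ are scalar random variables. Scalar
functions act on each element of a vector and on each diagonal element of a
diagonal matrix. The Gaussian variables that we introduce are zero-mean and
jointly circularly symmetric. We write $\bs{a}\simeq\bs{b}$ if
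$N^{-1}\|\bs{a}-\bs{b}\|^{2}\ato0$. This relation is preserved by matrices of
bounded operator norm. For vectors of norm $O(\sqrt{N})$, it preserves the
limits of inner products divided by $N$. We enlarge the probability space
whenever auxiliary randomness is needed.

\section{Expectation Propagation} \label{sec2}
The algorithm~\cite{Ma17,Takeuchi17} alternates between a linear module~A and
an element-wise module~B. We write $u_{t}$ and $v_{t}$ for the variances
called $v_{\AB}^{t}$ and $v_{\BA}^{t}$ in \cite{Takeuchi17}. Let $\Lambda$
follow the limiting spectral distribution of $\bs{A}^{\HH}\bs{A}$: it is drawn
from $\rho$ with probability $\delta$ and is zero otherwise. For $v>0$, put
\begin{equation} \label{gamma}
\frac{1}{\gamma(v)}=\E\left[\frac{\Lambda}{\sigma^{2}+v\Lambda}\right],
\quad \varphi_{\AB}(v)=\gamma(v)-v.
\end{equation}
The expectation lies in $(0,1/v)$, so $\varphi_{\AB}(v)>0$. Starting from
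$\bs{x}_{\BA}^{0}=\bs{0}$ and $v_{0}=1$, module~A sends
$u_{t}=\varphi_{\AB}(v_{t})$ and
\begin{equation} \label{module_A}
\bs{x}_{\AB}^{t}=\bs{x}_{\BA}^{t}
+\gamma_{t}\bs{W}^{t}(\bs{y}-\bs{A}\bs{x}_{\BA}^{t}),
\end{equation}
where $\gamma_{t}=\gamma(v_{t})$ and
$\bs{W}^{t}=\bs{A}^{\HH}(\sigma^{2}\bs{I}_{M}+v_{t}\bs{A}\bs{A}^{\HH})^{-1}$.

Module~B is designed for the scalar channel $\rv{r}=\rv{x}-\rv{h}$, in which
$\rv{h}\sim\CN(0,u)$ is independent of $\rv{x}$. The posterior given
$\rv{r}=r$ is the prior reweighted by $\exp(-|\rv{x}-r|^{2}/u)$. Let
$\tilde{\eta}(r;u)$ and $\varsigma(r;u)$ be its mean and standard deviation.
Put $\MMSE(u)=\E[|\rv{x}-\tilde{\eta}(\rv{r};u)|^{2}]$ and
\begin{equation} \label{phi_B}
\frac{1}{\varphi_{\BA}(u)}=\frac{1}{\MMSE(u)}-\frac{1}{u}.
\end{equation}
The estimate of $\bs{x}$ in iteration $t$ is
$\tilde{\eta}(\bs{x}_{\AB}^{t};u_{t})$. Module~B returns
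$v_{t+1}=\varphi_{\BA}(u_{t})$ and
$\bs{x}_{\BA}^{t+1}=\eta_{t}(\bs{x}_{\AB}^{t})$, where
\begin{equation} \label{module_B}
\eta_{t}(r)=v_{t+1}\left(\frac{\tilde{\eta}(r;u_{t})}{\MMSE(u_{t})}
-\frac{r}{u_{t}}\right).
\end{equation}
Section~\ref{sec_empirical} covers the version in which the empirical average
of the posterior variances replaces $\MMSE(u_{t})$.

In the next lemma, the identities (\ref{orthogonal}) are due to \cite{Ma17}.
Linear growth of the posterior mean is also known~\cite{Polyanskiy16}.

\begin{lemma} \label{lemma_eta}
The functions $\tilde{\eta}$ and $\varsigma$ are continuous on
$\mathbb{C}\times(0,\infty)$ and at most $2(1+|r|)$ in modulus. Moreover,
$0<\MMSE(u)<u$, so all $u_{t}$ and $v_{t}$ are positive. For $u=u_{t}$, the
variable $\rv{q}=\rv{x}-\eta_{t}(\rv{x}-\rv{h})$ satisfies
\begin{equation} \label{orthogonal}
\E[\rv{h}^{*}\rv{q}]=0,\quad \E[|\rv{q}|^{2}]=v_{t+1}.
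\end{equation}
\end{lemma}
\begin{IEEEproof}
Continuity follows from dominated convergence. The posterior weight is a
decreasing function of $|\rv{x}-r|^{2}$, so reweighting cannot increase the
mean of $|\rv{x}-r|^{2}$. Hence
\[
|\tilde{\eta}(r;u)-r|^{2}+\varsigma(r;u)^{2}
\leq\E[|\rv{x}-r|^{2}]=1+|r|^{2},
\]
which gives the growth bound. The posterior is never a point mass, so
$\MMSE(u)>0$. The linear estimator $\rv{r}/(1+u)$ shows that
$\MMSE(u)\leq u/(1+u)$.

The error $\rv{e}=\rv{x}-\tilde{\eta}(\rv{r};u)$ is orthogonal to
$\rv{h}-\rv{e}$, because the latter is a function of $\rv{r}$. Thus
$\E[\rv{h}^{*}\rv{e}]=\E[|\rv{e}|^{2}]=\MMSE(u)$. By (\ref{phi_B}) and
(\ref{module_B}), $\rv{q}=v_{t+1}(\rv{e}/\MMSE(u)-\rv{h}/u)$. Expanding the
two expectations gives (\ref{orthogonal}).
\end{IEEEproof}

\section{Main Result} \label{sec3}
\begin{theorem}[Takeuchi~\cite{Takeuchi17}] \label{theorem1}
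Let $v_{0}=1$, $u_{t}=\varphi_{\AB}(v_{t})$, and
$v_{t+1}=\varphi_{\BA}(u_{t})$. Under Assumptions~\ref{assumption_x}
and~\ref{assumption_A}, for every $t\geq0$,
\begin{equation} \label{mse}
\frac{1}{N}\|\bs{x}-\tilde{\eta}(\bs{x}_{\AB}^{t};u_{t})\|^{2}
\ato\MMSE(u_{t}).
\end{equation}
\end{theorem}

Apart from Assumption~\ref{assumption_A}, nothing is assumed about the
dependence between systems of different sizes.

We begin with the error recursion. Let the $N\times N$ diagonal matrix
$\bs{\Lambda}$ list the eigenvalues of $\bs{A}^{\HH}\bs{A}$ in decreasing
order. By unitary invariance, a uniformly random choice of eigenvectors gives
$\bs{A}^{\HH}\bs{A}=\bs{V}\bs{\Lambda}\bs{V}^{\HH}$, where $\bs{V}$ is
Haar-distributed and independent of $\bs{\Lambda}$. Complete this to a
singular-value decomposition
$\bs{A}=\bs{U}(\bs{\Sigma},\bs{O})\bs{V}^{\HH}$, and pad $\bs{U}^{\HH}\bs{w}$
with independent elements to obtain $\tw\sim\CN(\bs{0},\sigma^{2}\bs{I}_{N})$.
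Then $\bs{x}$, $\bs{\Lambda}$, $\tw$, and $\bs{V}$ are independent. We write
$\Theta=(\bs{x},\bs{\Lambda},\tw)$.

By (\ref{system}) and (\ref{module_A}), the errors
$\bs{q}_{t}=\bs{x}-\bs{x}_{\BA}^{t}$ and
$\bs{h}_{t}=\bs{x}-\bs{x}_{\AB}^{t}$ satisfy $\bs{q}_{0}=\bs{x}$ and
\begin{align}
\bs{b}_{t}&=\bs{V}^{\HH}\bs{q}_{t}, &
\bs{m}_{t}&=d_{t}(\bs{\Lambda})\bs{b}_{t}-c_{t}(\bs{\Lambda})\tw,
\label{rec_A}\\
\bs{h}_{t}&=\bs{V}\bs{m}_{t}, &
\bs{q}_{t+1}&=\bs{x}-\eta_{t}(\bs{x}-\bs{h}_{t}), \label{rec_B}
\end{align}
where
\begin{equation} \label{cd}
d_{t}(\lambda)=1-\frac{\gamma_{t}\lambda}{\sigma^{2}+v_{t}\lambda},\quad
c_{t}(\lambda)=\frac{\gamma_{t}\sqrt{\lambda}}{\sigma^{2}+v_{t}\lambda}.
\end{equation}
Both functions are bounded and continuous on $[0,\infty)$, and
$\E[d_{t}(\Lambda)]=0$ by (\ref{gamma}).

The usual two-time form of SE replaces the products with $\bs{V}^{\HH}$ and
$\bs{V}$ by Gaussian sequences $(\rv{b}_{t})$ and $(\rv{h}_{t})$. These two
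sequences, $\rv{x}$, $\Lambda$, and $\rv{w}\sim\CN(0,\sigma^{2})$ are mutually
independent. With $\rv{q}_{0}=\rv{x}$, set
\begin{align}
\E[\rv{b}_{s}^{*}\rv{b}_{t}]&=\E[\rv{q}_{s}^{*}\rv{q}_{t}], &
\rv{m}_{t}&=d_{t}(\Lambda)\rv{b}_{t}-c_{t}(\Lambda)\rv{w}, \label{SE_A}\\
\E[\rv{h}_{s}^{*}\rv{h}_{t}]&=\E[\rv{m}_{s}^{*}\rv{m}_{t}], &
\rv{q}_{t+1}&=\rv{x}-\eta_{t}(\rv{x}-\rv{h}_{t}) \label{SE_B}
\end{align}
for $s\leq t$. This defines the joint law recursively, in the order
$\rv{q}_{0},\rv{b}_{0},\rv{m}_{0},\rv{h}_{0},\rv{q}_{1},\ldots$

Fix $T\geq0$. Let $(\id{b}_{0},\ldots,\id{b}_{T})$ and
$(\id{h}_{0},\ldots,\id{h}_{T})$ be matrices whose $N$ rows are i.i.d.\ copies
of $(\rv{b}_{0},\ldots,\rv{b}_{T})$ and $(\rv{h}_{0},\ldots,\rv{h}_{T})$,
respectively. The two matrices and $\Theta$ are mutually independent. Put
$\id{q}_{0}=\bs{x}$ and
\begin{equation} \label{ideal}
\begin{split}
\id{m}_{t}&=d_{t}(\bs{\Lambda})\id{b}_{t}-c_{t}(\bs{\Lambda})\tw,\\
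\id{q}_{t+1}&=\bs{x}-\eta_{t}(\bs{x}-\id{h}_{t}).
\end{split}
\end{equation}
We call these vectors the {\em ideal trajectory}. The definition leaves their
dependence on $\bs{V}$ open. Theorem~\ref{theorem1} is a corollary of the
following statement.

\begin{theorem} \label{theorem2}
For every $T$, the ideal trajectory can be coupled with $(\Theta,\bs{V})$ so
that, for all $t\leq T$,
\[
\bs{q}_{t}\simeq\id{q}_{t},\quad \bs{b}_{t}\simeq\id{b}_{t},\quad
\bs{m}_{t}\simeq\id{m}_{t},\quad \bs{h}_{t}\simeq\id{h}_{t}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{theorem2}} \label{sec4}
\subsection{Technical Lemmas}
Arrange the ideal trajectory in two matrices,
\begin{equation} \label{LR}
\begin{split}
\bs{L}&=(\id{q}_{0},\id{h}_{0},\ldots,\id{q}_{T},\id{h}_{T}),\\
\bs{R}&=(\id{b}_{0},\id{m}_{0},\ldots,\id{b}_{T},\id{m}_{T}).
\end{split}
\end{equation}
It would solve (\ref{rec_A})--(\ref{rec_B}) if $\bs{V}\bs{R}=\bs{L}$. The first
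two lemmas show that $\bs{L}$ and $\bs{R}$ have nearly equal Gram matrices, so
that some unitary matrix nearly achieves this. The third shows that this
matrix can be chosen Haar-distributed. The fourth propagates small errors
through module~B.

\begin{lemma} \label{lemma_SE}
For all $s,t\geq0$, we have $\E[|\rv{q}_{t}|^{2}]=v_{t}$,
$\E[|\rv{h}_{t}|^{2}]=u_{t}$, and
$\E[\rv{b}_{s}^{*}\rv{m}_{t}]=\E[\rv{h}_{s}^{*}\rv{q}_{t}]=0$.
\end{lemma}
\begin{IEEEproof}
Let $\zeta_{t,s}=\E[\rv{q}_{s}^{*}\rv{q}_{t}]$. Independence and
$\E[d_{t}(\Lambda)]=0$ give $\E[\rv{b}_{s}^{*}\rv{m}_{t}]=0$ and
\begin{equation} \label{mm}
\E[\rv{m}_{s}^{*}\rv{m}_{t}]
=\E\left[\frac{\gamma_{s}\gamma_{t}\Lambda(\sigma^{2}+\zeta_{t,s}\Lambda)}
{(\sigma^{2}+v_{s}\Lambda)(\sigma^{2}+v_{t}\Lambda)}\right]-\zeta_{t,s}.
\end{equation}
Suppose that $\zeta_{t,t}=v_{t}$, as is true for $t=0$. Then (\ref{mm}) gives
$\E[|\rv{h}_{t}|^{2}]=\gamma_{t}-v_{t}=u_{t}$, and Lemma~\ref{lemma_eta} gives
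$\zeta_{t+1,t+1}=v_{t+1}$ and $\E[\rv{h}_{t}^{*}\rv{q}_{t+1}]=0$. Every
$\rv{h}_{s}$ is a multiple of $\rv{h}_{t}$ plus a zero-mean variable
independent of $(\rv{x},\rv{h}_{t})$, so $\E[\rv{h}_{s}^{*}\rv{q}_{t+1}]=0$.
Finally, $\E[\rv{h}_{s}^{*}\rv{q}_{0}]=0$ by independence.
\end{IEEEproof}

\begin{lemma} \label{lemma_LLN}
The following holds however the ideal trajectories for different $N$ are
coupled. If $\psi$ is measurable and grows at most quadratically, then
\begin{equation} \label{LLN}
\frac{1}{N}\sum_{n=1}^{N}\psi(x_{n},\bar{h}_{0,n},\ldots,\bar{h}_{T,n})
\ato\E[\psi(\rv{x},\rv{h}_{0},\ldots,\rv{h}_{T})].
\end{equation}
Furthermore, $N^{-1}\bs{L}^{\HH}\bs{L}$ and $N^{-1}\bs{R}^{\HH}\bs{R}$ converge
almost surely to the same matrix $\bs{K}$, the Gram matrix in $L^{2}$ of
$(\rv{b}_{0},\rv{h}_{0},\ldots,\rv{b}_{T},\rv{h}_{T})$.
\end{lemma}
\begin{IEEEproof}
The Hsu--Robbins theorem~\cite{Hsu47} states that i.i.d.\ zero-mean variables
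$\xi_{n}$ with finite variance satisfy
$\sum_{N}\Pr(|\xi_{1}+\cdots+\xi_{N}|>\epsilon N)<\infty$ for every
$\epsilon>0$. Since $\E[|\rv{x}|^{4}]<\infty$, this and the Borel--Cantelli
lemma prove (\ref{LLN}). By Lemma~\ref{lemma_eta}, (\ref{LLN}) applies to each
element of $N^{-1}\bs{L}^{\HH}\bs{L}$.

Given $\bs{\Lambda}$, each element of $N^{-1}\bs{R}^{\HH}\bs{R}$ is an average
of independent terms with uniformly bounded fourth moments. Its deviation from
its conditional mean has fourth moment $O(N^{-2})$, and hence vanishes almost
surely. The conditional mean is the average of a bounded continuous function
over the eigenvalues, which converges by Assumption~\ref{assumption_A}.

The two limits are therefore the Gram matrices of
$(\rv{q}_{0},\rv{h}_{0},\ldots)$ and $(\rv{b}_{0},\rv{m}_{0},\ldots)$. Both
equal $\bs{K}$ by (\ref{SE_A}), (\ref{SE_B}), and Lemma~\ref{lemma_SE}.
\end{IEEEproof}

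Call a column of a random unitary matrix {\em fresh} if, given the preceding
columns, it is uniform on the unit sphere of their orthogonal complement.

\begin{lemma} \label{lemma_frames}
Let $\bs{E}=(\bs{e}_{1},\ldots,\bs{e}_{N})$ and
$\bs{F}=(\bs{f}_{1},\ldots,\bs{f}_{N})$ be independent random unitary matrices.
If for every $j$ at least one of $\bs{e}_{j}$ and $\bs{f}_{j}$ is fresh, then
$\bs{G}=\bs{E}\bs{F}^{\HH}$ is Haar-distributed.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal{P}_{j}=(\bs{e}_{i},\bs{f}_{i})_{i\leq j}$, and let
$\mathcal{V}_{j}$ be the set of unitary matrices that map $\bs{f}_{i}$ to
$\bs{e}_{i}$ for all $i\leq j$. This set is a copy of the unitary group in
dimension $N-j$. Its uniform law is the only law on it that is invariant under
left multiplication by the unitary matrices fixing
$\bs{e}_{1},\ldots,\bs{e}_{j}$. We show by downward induction that $\bs{G}$ is
uniform on $\mathcal{V}_{j}$ given $\mathcal{P}_{j}$. The case $j=N$ is
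trivial, and $j=0$ is the lemma.

Assume the claim for $j$. We may suppose that $\bs{e}_{j}$ is fresh, since
otherwise we argue with $\bs{G}^{\HH}=\bs{F}\bs{E}^{\HH}$. Condition on
$\mathcal{P}_{j-1}$ and $\bs{f}_{j}$. By independence, $\bs{e}_{j}$ remains
uniform. Let $\bs{\Phi}$ be a unitary matrix fixing
$\bs{e}_{1},\ldots,\bs{e}_{j-1}$. Given $\bs{e}_{j}$, the matrix
$\bs{\Phi}\bs{G}$ is uniform on the set $\mathcal{V}_{j}$ formed with
$\bs{\Phi}\bs{e}_{j}$ in place of $\bs{e}_{j}$. As $\bs{\Phi}\bs{e}_{j}$ and
$\bs{e}_{j}$ have the same law, so do $\bs{\Phi}\bs{G}$ and $\bs{G}$. Hence
$\bs{G}$ is uniform on $\mathcal{V}_{j-1}$, whatever the value of $\bs{f}_{j}$.
\end{IEEEproof}

\begin{lemma} \label{lemma_stability}
Let $g$ be $\tilde{\eta}$ or $\varsigma$, and let $\id{r}=\bs{x}-\id{h}_{t}$.
If $\bs{r}\simeq\id{r}$ and $\hat{u}\ato u_{t}$, then
$g(\bs{r};\hat{u})\simeq g(\id{r};u_{t})$.
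\end{lemma}
\begin{IEEEproof}
Fix an integer $\ell\geq1$. By continuity, there is $\theta>0$ such that
$\Delta=|g(a;\hat{u})-g(b;u_{t})|\leq1/\ell$ whenever $|b|\leq\ell$,
$|a-b|\leq\theta$, and $|\hat{u}-u_{t}|\leq\theta$. The growth bound always
gives $\Delta\leq4+4|b|+2|a-b|$. Hence, once $|\hat{u}-u_{t}|\leq\theta$,
\[
\Delta\leq\ell^{-1}+8|b|1_{\{|b|>\ell\}}+C_{\ell}|a-b|
\]
for all $a$ and $b$, with $C_{\ell}=2+(4+4\ell)/\theta$. By (\ref{LLN}), the
upper limit of $N^{-1/2}\|g(\bs{r};\hat{u})-g(\id{r};u_{t})\|$ is almost surely
at most $\ell^{-1}+8(\E[|\rv{r}|^{2}1_{\{|\rv{r}|>\ell\}}])^{1/2}$, where
$\rv{r}=\rv{x}-\rv{h}_{t}$. Let $\ell\to\infty$.
\end{IEEEproof}

\subsection{Proof by Coupling}
\begin{IEEEproof}[Construction of $\bs{V}$]
Let $N\geq2T+2$. Delete the pair of columns $(\id{q}_{t},\id{b}_{t})$ from
(\ref{LR}) if $\rv{b}_{t}$ is a linear combination of
$\rv{b}_{0},\ldots,\rv{b}_{t-1}$. Delete $(\id{h}_{t},\id{m}_{t})$ if
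$\rv{h}_{t}$ is a linear combination of $\rv{h}_{0},\ldots,\rv{h}_{t-1}$. This
deterministic rule leaves matrices $\bs{L}'$ and $\bs{R}'$ with $k$ columns
each. The corresponding submatrix $\bs{K}'$ of $\bs{K}$ is positive definite.

Apply the Gram--Schmidt procedure to $\bs{L}'$ and, separately, to $\bs{R}'$.
Whenever a residual vanishes or the columns are exhausted, use a new
independent standard Gaussian vector as the input. After $N$ steps we have
unitary matrices $\bs{E}$ and $\bs{F}$ with
\begin{equation} \label{QR}
\bs{L}'=\bs{E}\begin{pmatrix}\bs{\Gamma}_{L}\\ \bs{O}\end{pmatrix},\quad
\bs{R}'=\bs{F}\begin{pmatrix}\bs{\Gamma}_{R}\\ \bs{O}\end{pmatrix},
\end{equation}
where $\bs{\Gamma}_{L}$ and $\bs{\Gamma}_{R}$ are $k\times k$ upper triangular
matrices with non-negative diagonals.

Condition on $\Theta$. Then $\bs{L}'$ depends only on the $\id{h}_{t}$, and
$\bs{R}'$ only on the $\id{b}_{t}$, so $\bs{E}$ and $\bs{F}$ are independent.
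A retained $\id{h}_{t}$ is a linear combination of the earlier retained
$\id{h}_{s}$, plus a white Gaussian vector of positive variance that is
independent of $\id{h}_{0},\ldots,\id{h}_{t-1}$. By (\ref{ideal}), this vector
is independent of all preceding columns of $\bs{L}'$. Orthogonalization
removes the linear combination, so $\id{h}_{t}$ produces a fresh column of
$\bs{E}$. For the same reason, a retained $\id{b}_{t}$ produces a fresh column
of $\bs{F}$. Every position $j\leq k$ is of one of these two types, and all
later columns are fresh.

By Lemma~\ref{lemma_frames}, $\bs{E}\bs{F}^{\HH}$ is Haar-distributed for every
value of $\Theta$. Thus $(\Theta,\bs{E}\bs{F}^{\HH})$ has the same law as
$(\Theta,\bs{V})$. For each $N$, draw the ideal trajectory, $\bs{E}$, and
$\bs{F}$ from their conditional law given $(\Theta,\bs{E}\bs{F}^{\HH})$,
evaluated at the actual $(\Theta,\bs{V})$. This leaves the original systems
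unchanged and gives $\bs{V}=\bs{E}\bs{F}^{\HH}$ almost surely.
\end{IEEEproof}

\begin{IEEEproof}[Comparison of the trajectories]
The Cholesky factor is continuous at positive definite matrices. By
Lemma~\ref{lemma_LLN}, both $N^{-1/2}\bs{\Gamma}_{L}$ and
$N^{-1/2}\bs{\Gamma}_{R}$ converge almost surely to the Cholesky factor of
$\bs{K}'$. Therefore (\ref{QR}) gives
\[
N^{-1/2}\|\bs{V}\bs{R}'-\bs{L}'\|_{\FF}
=N^{-1/2}\|\bs{\Gamma}_{R}-\bs{\Gamma}_{L}\|_{\FF}\ato0.
\]
For each deleted position there is a vector $\bs{a}$ with
$\bs{a}^{\HH}\bs{K}\bs{a}=0$ that equals $1$ at that position and $0$ at the
other deleted positions. Lemma~\ref{lemma_LLN} gives
$\bs{L}\bs{a}\simeq\bs{0}$ and $\bs{R}\bs{a}\simeq\bs{0}$, so the deleted
columns of $\bs{V}\bs{R}-\bs{L}$ are negligible too. We conclude that
\begin{equation} \label{near_solution}
\bs{V}^{\HH}\id{q}_{t}\simeq\id{b}_{t},\quad
\bs{V}\id{m}_{t}\simeq\id{h}_{t}\quad\text{for all $t\leq T$.}
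\end{equation}
Starting from $\bs{q}_{0}=\id{q}_{0}$, we now obtain
\begin{equation} \label{chain}
\begin{split}
\bs{q}_{t}\simeq\id{q}_{t}
&\;\Rightarrow\;\bs{b}_{t}\simeq\id{b}_{t}
\;\Rightarrow\;\bs{m}_{t}\simeq\id{m}_{t}\\
&\;\Rightarrow\;\bs{h}_{t}\simeq\id{h}_{t}
\;\Rightarrow\;\bs{q}_{t+1}\simeq\id{q}_{t+1}.
\end{split}
\end{equation}
The first and third implications follow from (\ref{near_solution}) and
unitarity. The second holds because $d_{t}$ is bounded. The fourth follows from
(\ref{module_B}) and Lemma~\ref{lemma_stability} with $\hat{u}=u_{t}$. This
proves Theorem~\ref{theorem2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem1}]
Take $T=t$. Theorem~\ref{theorem2} and Lemma~\ref{lemma_stability} give
$\tilde{\eta}(\bs{x}_{\AB}^{t};u_{t})\simeq
\tilde{\eta}(\bs{x}-\id{h}_{t};u_{t})$. By (\ref{LLN}), the left-hand side of
(\ref{mse}) converges almost surely to
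$\E[|\rv{x}-\tilde{\eta}(\rv{x}-\rv{h}_{t};u_{t})|^{2}]$. This equals
$\MMSE(u_{t})$, since $\rv{h}_{t}$ has variance $u_{t}$ by
Lemma~\ref{lemma_SE}.
\end{IEEEproof}

\section{Further Properties} \label{sec5}
The proof of Theorem~\ref{theorem1} is complete and uses nothing from this
section. Here we recover the other assertions of \cite{Takeuchi17}.

\subsection{Empirical Posterior Variance} \label{sec_empirical}
In \cite{Takeuchi17}, $\MMSE$ is introduced as a variance conditioned on the
observed message, and is later used as a deterministic function. Both theorems
also hold under the first reading. The algorithm then has random variances
$\hat{u}_{t}$ and $\hat{v}_{t}$, and uses
$N^{-1}\|\varsigma(\bs{x}_{\AB}^{t};\hat{u}_{t})\|^{2}$ in place of
$\MMSE(u_{t})$.

Keep the same coupling, and add $\hat{v}_{t}\ato v_{t}$ to the hypothesis of
(\ref{chain}). Then $\hat{u}_{t}\ato u_{t}$ by continuity of $\gamma$. The
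functions (\ref{cd}) formed with $\hat{v}_{t}$ converge uniformly, because
$(\sigma^{2}+\hat{v}_{t}\lambda)/(\sigma^{2}+v_{t}\lambda)\to1$ uniformly in
$\lambda$. Hence $\bs{h}_{t}\simeq\id{h}_{t}$ as before. By
Lemma~\ref{lemma_stability} and (\ref{LLN}), the empirical variance tends to
$\E[\varsigma(\rv{x}-\rv{h}_{t};u_{t})^{2}]=\MMSE(u_{t})$. Thus
$\hat{v}_{t+1}\ato v_{t+1}>0$, and the next iteration is well defined for large
$N$. Lemma~\ref{lemma_stability} with $g=\tilde{\eta}$ now gives
$\bs{q}_{t+1}\simeq\id{q}_{t+1}$ and the limit of the MSE.

\subsection{Auxiliary Statements}
Theorem~2 of \cite{Takeuchi17} lists the properties that are carried through
the original induction. Its rank assertion needs one correction. If $\Lambda$
is constant, then $\rv{m}_{t}=-\rv{w}/\sqrt{\Lambda}$ for every $t$, so the
limiting Gram matrix of $\bs{m}_{0}$ and $\bs{m}_{1}$ is singular. This
happens, for example, when $\bs{A}$ is unitary. Theorems~\ref{theorem1}
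and~\ref{theorem2} above include this case. In all other cases the whole list
holds, as we now show.

Let $\bs{Q}_{t}=(\bs{q}_{0},\ldots,\bs{q}_{t-1})$, and define $\bs{B}_{t}$,
$\bs{M}_{t}$, and $\bs{H}_{t}$ likewise. With $\dagger$ denoting the
pseudo-inverse, put $\bs{\beta}_{t}=\bs{Q}_{t}^{\dagger}\bs{q}_{t}$ and
$\bs{\alpha}_{t}=\bs{M}_{t}^{\dagger}\bs{m}_{t}$. Let $\mu_{t}$ and $\nu_{t}$ be
the limits of $N^{-1}\|\bs{q}_{t}-\bs{Q}_{t}\bs{\beta}_{t}\|^{2}$ and
$N^{-1}\|\bs{m}_{t}-\bs{M}_{t}\bs{\alpha}_{t}\|^{2}$, which exist by (a) below.
The {\em history} of a vector in (\ref{rec_A})--(\ref{rec_B}) consists of
$\Theta$ and all vectors computed before it. Limits and the symbols $o$ and
$O$ are meant almost surely.

\begin{theorem} \label{theorem3}
If $\Lambda$ is not constant, the following hold for all $s,t\geq0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The elements of $\bs{q}_{t}$ have finite fourth moments, and
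$N^{-1}\bs{q}_{s}^{\HH}\bs{q}_{t}\to\zeta_{t,s}$ with $\zeta_{t,t}=v_{t}$. The
matrices $N^{-1}\bs{Q}_{t+1}^{\HH}\bs{Q}_{t+1}$ and
$N^{-1}\bs{M}_{t+1}^{\HH}\bs{M}_{t+1}$ have positive definite limits.

\item There are $\bs{z}_{t},\bs{z}_{t}'\sim\CN(\bs{0},\bs{I}_{N})$, independent
of the histories of $\bs{b}_{t}$ and $\bs{h}_{t}$, respectively, such that
\begin{align*}
\bs{b}_{t}&=\bs{B}_{t}\bs{\beta}_{t}+(\bs{B}_{t},\bs{M}_{t})\bs{o}(1)
+(\sqrt{\mu_{t}}+o(1))\bs{z}_{t},\\
\bs{h}_{t}&=\bs{H}_{t}\bs{\alpha}_{t}+(\bs{H}_{t},\bs{Q}_{t+1})\bs{o}(1)
+(\sqrt{\nu_{t}}+o(1))\bs{z}_{t}'.
\end{align*}

\item Both $N^{-1}\bs{b}_{s}^{\HH}\bs{m}_{t}$ and
$N^{-1}\bs{h}_{s}^{\HH}\bs{q}_{t}$ tend to zero. Both
$N^{-1}\bs{m}_{s}^{\HH}\bs{m}_{t}$ and $N^{-1}\bs{h}_{s}^{\HH}\bs{h}_{t}$ tend to
(\ref{mm}). If the matrix $\bs{D}$ is a function of $\bs{\Lambda}$ with
$\|\bs{D}\|_{\FF}^{2}=O(N)$, then
\begin{equation} \label{bDb}
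\bs{b}_{s}^{\HH}\bs{D}\bs{b}_{t}=\zeta_{t,s}\Tr(\bs{D})+o(N).
\end{equation}
If $(\Theta,\bs{\omega})$ is independent of $\bs{V}$ and
$\|\bs{\omega}\|^{2}=O(N)$, then $\bs{b}_{t}^{\HH}\bs{\omega}=o(N)$.
\end{enumerate}
\end{theorem}

The terms $o(1)\bs{z}_{t}$ and $o(1)\bs{z}_{t}'$ vanish on any fixed set of
elements, so (b) contains the conditional convergence of finite tuples stated
in \cite{Takeuchi17}. We read the independence of $\bs{\omega}$ and $\bs{V}$
there as holding jointly with $\Theta$.

\begin{IEEEproof}[Property (a) and the inner products in (c)]
The limits follow from Theorem~\ref{theorem2} and Lemmas~\ref{lemma_SE}
and~\ref{lemma_LLN}. The fourth moments are finite because
$\|\bs{q}_{t+1}\|\leq C_{t}(\sqrt{N}+\|\bs{x}\|+\|\tw\|+\|\bs{q}_{t}\|)$ for a
constant $C_{t}$.

For definiteness, suppose that $\rv{q}_{t}$ is outside the span of its
predecessors, as is true for $t=0$. Then $\rv{b}_{t}$ has positive variance
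given $(\Lambda,\rv{w},\rv{b}_{0},\ldots,\rv{b}_{t-1})$, and these variables
determine $\rv{m}_{0},\ldots,\rv{m}_{t-1}$. Since $d_{t}$ is injective,
$d_{t}(\Lambda)\neq0$ with positive probability. So $\rv{m}_{t}$ is outside the
span of its predecessors.

Consequently, $\rv{h}_{t}$ is a non-degenerate Gaussian variable given
$(\rv{x},\rv{h}_{0},\ldots,\rv{h}_{t-1})$, and these variables determine
$\rv{q}_{0},\ldots,\rv{q}_{t}$. If $\rv{q}_{t+1}$ were in the span of its
predecessors, the continuous function $\eta_{t}$ would be constant. By
(\ref{module_B}), $\tilde{\eta}(r;u_{t})-r$ would be a constant plus a negative
multiple of $r$. Differentiating the density $p$ of $\rv{x}-\rv{h}_{t}$ gives
Tweedie's formula
$\tilde{\eta}(r;u_{t})-r=u_{t}\,\partial\ln p(r)/\partial r^{*}$, so $p$ would be
a Gaussian density. Dividing characteristic functions would show that $\rv{x}$
is Gaussian, contrary to Assumption~\ref{assumption_x}.
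\end{IEEEproof}

\begin{IEEEproof}[Property (b)]
The induction step of Lemma~\ref{lemma_frames} writes the uniform law on
$\mathcal{V}_{j-1}$ as a mixture of the uniform laws on the sets
$\mathcal{V}_{j}$. In other words, revealing the image or preimage of one more
vector keeps the matrix uniform subject to what has been revealed. Each product
in (\ref{rec_A})--(\ref{rec_B}) acts on a vector determined by the history.
Hence, given the history of $\bs{b}_{t}$, the matrix $\bs{V}$ is uniform subject
to $\bs{V}\bs{S}=(\bs{Q}_{t},\bs{H}_{t})$, where
$\bs{S}=(\bs{B}_{t},\bs{M}_{t})$.

Let $\bs{P}=\bs{I}_{N}-\bs{S}\bs{S}^{\dagger}$. It follows that
$\bs{P}\bs{b}_{t}$ has a length determined by the history and a uniform
direction in the range of $\bs{P}$. Take an independent
$\bs{g}\sim\CN(\bs{0},\bs{I}_{N})$ and set
\[
\bs{z}_{t}=(\bs{I}_{N}-\bs{P})\bs{g}
+\|\bs{P}\bs{g}\|\,\bs{P}\bs{b}_{t}/\|\bs{P}\bs{b}_{t}\|,
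\]
or $\bs{z}_{t}=\bs{g}$ if $\bs{P}\bs{b}_{t}=\bs{0}$. Given the history and
$\bs{z}_{0},\ldots,\bs{z}_{t-1}$, the vector $\bs{z}_{t}$ is standard Gaussian.
With $\kappa=\|\bs{P}\bs{b}_{t}\|/\|\bs{P}\bs{z}_{t}\|$, we have
\[
\bs{b}_{t}=\bs{S}\bs{S}^{\dagger}(\bs{b}_{t}-\kappa\bs{z}_{t})+\kappa\bs{z}_{t}.
\]
Gaussian tail bounds and the Borel--Cantelli lemma give
$N^{-1}\bs{S}^{\HH}\bs{z}_{t}\to\bs{0}$ and $N^{-1}\|\bs{z}_{t}\|^{2}\to1$. We
know that $N^{-1}\bs{S}^{\HH}\bs{S}$ has a block-diagonal positive definite
limit and that $N^{-1}\bs{M}_{t}^{\HH}\bs{b}_{t}\to\bs{0}$. Also,
$\bs{B}_{t}^{\dagger}\bs{b}_{t}=\bs{\beta}_{t}$ by unitarity. Therefore
$\kappa^{2}\to\mu_{t}$, and the two blocks of
$\bs{S}^{\dagger}(\bs{b}_{t}-\kappa\bs{z}_{t})$ are
$\bs{\beta}_{t}+\bs{o}(1)$ and $\bs{o}(1)$. This is the first formula. The
second follows in the same way with $\bs{S}=(\bs{H}_{t},\bs{Q}_{t+1})$ and the
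constraint $\bs{V}^{\HH}\bs{S}=(\bs{M}_{t},\bs{B}_{t+1})$.
\end{IEEEproof}

\begin{IEEEproof}[The rest of property (c)]
The vector $\bs{\beta}_{t}$ has a deterministic limit. Repeated use of (b) and
(\ref{rec_A}) therefore expresses $\bs{b}_{t}$ as
$\sum_{i\leq t}a_{t,i}\bs{z}_{i}$, with constants $a_{t,i}$, plus finitely many
terms $o(1)\phi(\bs{\Lambda})\bs{\xi}$. Here $\phi$ is a bounded real function,
and $\bs{\xi}$ is one of $\tw/\sigma,\bs{z}_{0},\bs{z}_{1},\ldots$, which are
independent standard Gaussian vectors given $\bs{\Lambda}$.

Expand $\bs{b}_{s}^{\HH}\bs{D}\bs{b}_{t}$ into forms
$\bs{\xi}^{\HH}\bs{C}\bs{\xi}'$ with
$\bs{C}=\phi_{1}(\bs{\Lambda})\bs{D}\phi_{2}(\bs{\Lambda})$. Given
$\bs{\Lambda}$, such a form has mean $\Tr(\bs{C})=O(N)$ if $\bs{\xi}=\bs{\xi}'$,
and zero otherwise. Its variance is $\|\bs{C}\|_{\FF}^{2}=O(N)$. The fourth
central moment of a quadratic polynomial in Gaussian variables is at most an
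absolute constant times its squared variance~\cite[Ch.~5]{Janson97}. By the
Borel--Cantelli lemma, each form thus differs from its conditional mean by
$o(\sqrt{N}\|\bs{C}\|_{\FF})=o(N)$. This proves (\ref{bDb}) with the constant
$\sum_{i}a_{s,i}^{*}a_{t,i}$, and the choice $\bs{D}=\bs{I}_{N}$ identifies this
constant as $\zeta_{t,s}$.

For the last claim, include $\bs{\omega}$ in the history when constructing the
$\bs{z}_{i}$. Then $\bs{z}_{i}^{\HH}\bs{\omega}=o(N)$ by independence, and the
remaining terms of $\bs{b}_{t}^{\HH}\bs{\omega}$ are $o(N)$ by the
Cauchy--Schwarz inequality.
\end{IEEEproof}

\end{document}
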